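\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\renewcommand{\thetheorem}{\Alph{theorem}}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{definition}[proposition]{Definition}

\newcommand{\be}{\beta}
\newcommand{\ga}{\gamma}
\newcommand{\om}{\omega}
\newcommand{\Om}{\Omega}
\newcommand{\eps}{\varepsilon}
\newcommand{\tO}{\widetilde O}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\diag}{diag}

\title{Selection of measures at zero temperature\\ when the Aubry set is of finite type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider a H\"older potential on a mixing subshift of finite type, and assume only that its Aubry set is of finite type. We determine exactly which barriers between the components of this set force the Gibbs measures to converge at zero temperature.

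For a finite Aubry set, the condition is that every round trip between critical orbits has reduced cost less than twice the decay rate of the pressure. In positive entropy, the condition is that there is only one critical cycle. For every other barrier matrix we construct a Lipschitz potential without a limit. In particular, convergence can fail when the Aubry set consists of two fixed points.

When the Aubry set consists of two periodic orbits, we give an asymptotic formula for the Gibbs measure, valid for every potential, and a necessary and sufficient condition for convergence.

\medskip\noindent
{\bf Keywords:} selection of measures, Gibbs measures, Aubry set, Peierls barrier, ergodic optimization.
\end{abstract}

\section{Introduction}

\subsection{Ground states and selection}

Let $(\Sigma,\sigma)$ be a mixing one-sided subshift of finite type and let $A:\Sigma\to\mathbb R$ be H\"older continuous. The potential $\be A$ has a unique equilibrium state $\mu_\be$ (see \cite{Bow}), and we write $P(\be)$ for its pressure. As $\be\to+\infty$, these measures accumulate on invariant measures that maximize $\int A\,d\mu$. The selection problem is to decide whether they converge, and to find the limit.

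Convergence holds for locally constant potentials \cite{Bre,L05,CGU,JP}, and it can fail for Lipschitz ones \cite{CH,CR}. Baraviera, Leplaideur and Lopes \cite{BLL} studied the potential on $\{0,1,2\}^{\mathbb N}$ given by
\begin{equation}\label{eq-BLL}
A=-d(\cdot,0^\infty)\ \text{on }[0],\qquad A=-3d(\cdot,1^\infty)\ \text{on }[1],\qquad A=-\alpha\ \text{on }[2],
\end{equation}
where $\alpha>0$ and $d(x,y)=2^{-\min\{n:\,x_n\ne y_n\}}$. They proved convergence, with a limit that jumps at $\alpha=1$ and involves the golden mean there.

Other explicit families were treated in \cite{L12,BLM}. The closest result to ours is that of Bissacot, Garibaldi and Thieullen \cite{BGT}. They consider double-well potentials on $\{0,1\}^{\mathbb N}$ that are constant on the cylinders $[a0^n1]$ and $[a1^n0]$. In that class, convergence can fail only if both Peierls barriers between $0^\infty$ and $1^\infty$ vanish. The examples of Coronel and Rivera-Letelier \cite{CR} have prescribed accumulation points, which may be two fixed points, but their Aubry set is not prescribed.

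For a general potential whose Aubry set is of finite type, Leplaideur and Mengue \cite{LM} found the exponential rate at which the pressure converges (see also \cite{L25}). They propose as a research program to extend convergence of the measures beyond locally constant potentials. To our knowledge, it was not known whether convergence always holds under their hypothesis, even for an Aubry set made of two fixed points. We show that it does not, and we find the exact range of barriers in which it does.

\subsection{Statement of results}

Put $m(A)=\max_\mu\int A\,d\mu$. The \emph{Aubry set} $\Om$ consists of the points $x$ with the following property: for every $\eps>0$ there are $y$ and $n\ge1$ such that $y$ and $\sigma^ny$ are $\eps$-close to $x$ and $|\sum_{j<n}(A-m(A))(\sigma^jy)|<\eps$. By \cite[Theorem 4]{GLT}, after adding a constant and a H\"older coboundary we may assume that
$$U:=-A\ge0,\qquad U^{-1}(0)=\Om .$$
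This does not change $\mu_\be$.

\emph{Throughout, $\Om$ is a proper subshift of finite type of $\Sigma$.} It is then a disjoint union of irreducible components. Let $h$ be its entropy. We call \emph{wells} the components $\Om_1,\dots,\Om_k$ of entropy $h$, and we write $\nu_i$ for the measure of maximal entropy of $\Om_i$. The case $h=0$ is the case where $\Om$ is finite. Every component is then a well, namely a periodic orbit, whose period we denote by $p_i$.

A \emph{connecting orbit} from $i$ to $j$ is a two-sided $\Sigma$-admissible sequence $\om$, taken up to shift, which is admissible for $\Om_i$ near $-\infty$ and for $\Om_j$ near $+\infty$, but is not admissible for $\Om$. We allow $i=j$. We define its \emph{action} and the \emph{barrier matrix} by
$$c(\om)=\sum_{n\in\mathbb Z}U(\om_n\om_{n+1}\dots),\qquad c_{ij}=\inf\{c(\om):\om\text{ connects $i$ to $j$}\}.$$
The $c_{ij}$ are positive. Gluing two orbits along a long word of $\Om_l$ gives $c_{ij}\le c_{il}+c_{lj}$. Another normalization of $A$ gives an \emph{equivalent} matrix $(c_{ij}+u_j-u_i)$.

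Consider the complete directed graph on $\{1,\dots,k\}$, loops included. By a cycle we mean a simple cycle. We use the following notation.
\begin{itemize}
\item $\ga$ is the least mean value of $c$ along a cycle. The cycles that attain it are called \emph{critical}, and so are their vertices and edges.
\item $d_{ij}$ is the least sum of $c-\ga$ along a path from $i$ to $j$, with $d_{ii}=0$.
\item $D=\max\{d_{ij}+d_{ji}: i\text{ and }j\text{ critical}\}$.
\end{itemize}
Equivalent matrices have the same $\ga$, the same $D$ and the same critical cycles.

When $\Om$ is finite, let $n_{ij}(a)$ be the number of connecting orbits from $i$ to $j$ of action $a$. It is finite for $a<2\ga+d_{ij}$, by Lemma \ref{lem-cut}. Put $N_{ij}=n_{ij}(c_{ij})/p_i$ on critical edges and $N_{ij}=0$ elsewhere. Write $\rho$ for the spectral radius. An irreducible block $B$ of $N$ is \emph{leading} if $\rho(B)=\rho(N)$. We then set $\nu_B=\sum_i l_ir_i\nu_i$, where $l$ and $r$ are the left and right Perron vectors of $B$, normalized by $\sum_i l_ir_i=1$.

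\begin{theorem}\label{thA}
Let $A$ be a H\"older potential whose Aubry set is of finite type.
\begin{enumerate}
\item If there is only one critical cycle, then $\mu_\be$ converges to the average, with equal weights, of the $\nu_i$ along this cycle.
\item If $\Om$ is finite and $D<2\ga$, then $\mu_\be$ converges.
\item If $\Om$ is finite, then $e^{\be\ga}P(\be)\to\rho(N)$, and every accumulation point of $\mu_\be$ is a convex combination of the measures $\nu_B$ of the leading blocks. In particular, $\mu_\be\to\nu_B$ if $B$ is the only leading block.
\end{enumerate}
\end{theorem}

The conditions in items 1 and 2 cannot be weakened for any barrier matrix.

\begin{theorem}\label{thB}
Let $c$ be a $k\times k$ matrix with positive entries such that $c_{ij}\le c_{il}+c_{lj}$ for all $i,j,l$.
\begin{enumerate}
\item Suppose $D\ge2\ga$. There is a Lipschitz potential on a full shift whose Aubry set consists of $k$ fixed points, whose barrier matrix is equivalent to $c$, and for which $\mu_\be$ does not converge.
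\item Suppose $c$ has more than one critical cycle. There is a Lipschitz potential on a full shift whose Aubry set consists of $k$ disjoint full shifts on two symbols, whose barrier matrix is $c$, and for which $\mu_\be$ does not converge.
\end{enumerate}
\end{theorem}

Thus, for two periodic orbits, the barriers force convergence unless
$$c_{11}=c_{22}\le\tfrac14(c_{12}+c_{21}).$$
For the potentials of \cite{BGT} one has $c_{11}+c_{22}\ge c_{12}+c_{21}$, which is why this region does not appear there.

For two periodic orbits we can treat every potential, including those in the exceptional region. Put
$$s=\frac{c_{12}+c_{21}}2,\qquad\kappa=\frac{n_{12}(c_{12})\,n_{21}(c_{21})}{p_1p_2},\qquad n(a)=\frac{n_{11}(a)}{p_1}-\frac{n_{22}(a)}{p_2}\quad(a<2\ga).$$
Let $a_*$ be the least $a<2\ga$ with $n(a)\ne0$, and put $a_*=2\ga$ if there is none. Fix a large integer $n_0$. Let $P_i(\be)$ be the pressure of $\be A$ on the subshift $\Sigma_i$ of points containing no word of length $n_0$ from the other orbit. Put $\Delta=P_1-P_2$.

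\begin{theorem}\label{thC}
Suppose that $\Om$ consists of two periodic orbits. Then
$$\mu_\be-w_\be\nu_1-(1-w_\be)\nu_2\to0,\qquad\text{where}\quad w_\be=\frac12+\frac{\Delta}{2\sqrt{\Delta^2+4\kappa e^{-2\be s}}}.$$
Hence $\mu_\be$ converges if and only if $e^{\be s}\Delta(\be)$ has a limit in $[-\infty,+\infty]$. This is the case whenever $\min(a_*,s)<2\ga$, and the limit of $\mu_\be$ is then
\begin{enumerate}
\item $\frac12(\nu_1+\nu_2)$, if $a_*>s$;
\item $\frac1{1+\xi^2}(\xi^2\nu_1+\nu_2)$, where $\xi>0$ and $\xi-\xi^{-1}=n(s)/\sqrt\kappa$, if $a_*=s$;
\item $\nu_1$ or $\nu_2$, according as $n(a_*)>0$ or $n(a_*)<0$, if $a_*<s$.
\end{enumerate}
\end{theorem}

For the potential \eqref{eq-BLL}, label the wells by $0$ and $1$. We have $c_{01}=1$ and $c_{10}=3$, each attained once, so $s=2$ and $\kappa=1$. Also $c_{00}=1+\min(\alpha,\frac32)$ and $c_{11}>3$. The three items above are therefore the cases $\alpha>1$, $\alpha=1$ and $\alpha<1$ of the theorem of \cite{BLL}. The golden mean comes from the single orbit $\dots00200\dots$, which gives $n(2)=1$.

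The threshold $2\ga$ has a simple origin. Below it there are only finitely many connecting orbits to count. At the threshold, two excursions separated by a stay of length $n$ in a well begin to contribute. Their interaction is exponentially small in $n$, and can be chosen separately for each $n$.

We do not treat Aubry sets that are not of finite type, nor the non-H\"older potentials allowed in \cite{BGT}. Beyond two periodic orbits, our classification is complete in terms of barriers, but we do not decide convergence for each individual potential in the exceptional range.\footnote{Theorem 2(1) in the arXiv version of \cite{L12} states unequal weights in a zone where, as far as we can tell, the only critical cycle has length two. Theorem \ref{thA} gives equal weights there.}

Several tools are borrowed. The use of the critical graph to study Perron vectors is due to Akian, Bapat and Gaubert \cite{ABG}. Tanaka \cite{Tan} reduced perturbed transfer operators to finite matrices, and gave convergence criteria for two or three components in a different perturbative setting. The use of tame geometry to obtain a limit goes back to \cite{Bre}. Favouring two phases on alternating scales is the device of \cite{vER,CH,CR,BGT}.

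\subsection{More notation and plan of the proof}

After recoding by blocks, both $\Sigma$ and $\Om$ are defined by transitions between letters. A \emph{defect} is a two-letter word of $\Sigma$ which is not a word of $\Om$. We shall only use the following properties of $U$. There are $\delta,C>0$ and $\theta\in(0,1)$ such that
\begin{equation}\label{eq-N}
\begin{gathered}
U\ge0,\qquad U|_\Om=0,\qquad U\ge\delta\ \text{ on }[ab]\text{ for each defect }ab,\\
|U(x)-U(y)|\le C\theta^n\ \text{ if $x$ and $y$ share their first $n$ letters.}
\end{gathered}
\end{equation}
An orbit segment with $U$-sum less than $\delta$ has no defect. So every transition of $\Om$ lies on a closed path without defects, and $\Om$ is indeed a union of irreducible components with disjoint alphabets. Conversely, if \eqref{eq-N} holds for such a union, then this union is the Aubry set.

Cutting a sequence at its defects divides it into \emph{runs}. Each run is a single letter or a word of one component.

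Let $V_i$ be the set of points whose first letter belongs to $\Om_i$. We have $P(\be)\ge h$, and entropy is upper semicontinuous. Hence every accumulation point of $\mu_\be$ is carried by $\Om$ and has entropy $h$, so it is a convex combination of the $\nu_i$. Thus $\sum_i\mu_\be(V_i)\to1$, and it is enough to study the numbers $\mu_\be(V_i)$.

For $t\in\mathbb R^k$, let $P(\be,t)$ be the pressure of $\be A+\sum_it_i\one_{V_i}$. The variational principle gives
\begin{equation}\label{eq-convex}
\sum_it_i\,\mu_\be(V_i)\le P(\be,t)-P(\be,0).
\end{equation}

The letter $C$ denotes constants independent of $\be$. We write $X=\tO(Y)$ if, for every $\eps>0$, we have $|X|\le e^{\eps\be}Y$ for all large $\be$. Such estimates are uniform in the words involved. We write $|t|=\max_i|t_i|$, and $\one_i$ for the $i$-th basis vector. For a non-negative matrix $G$ we often use two facts: $Gg\le\lambda g$ with $g>0$ implies $\rho(G)\le\lambda$, and $Gg\ge\lambda g$ with $0\ne g\ge0$ implies $\rho(G)\ge\lambda$.

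In Section \ref{sec-pressure} we compute $P(\be,t)$ from a $k\times k$ matrix, with error $\tO(e^{-2\be\ga})$. In Section \ref{sec-weights} we show when this precision determines the weights of the wells, and we prove Theorem \ref{thA}. Sections \ref{sec-two} and \ref{sec-ex} contain the proofs of Theorems \ref{thC} and \ref{thB}.

\section{Asymptotics for the pressure}\label{sec-pressure}

\subsection{Connecting orbits}

\begin{lemma}\label{lem-cut}
Let $\om$ connect $i$ to $j$ and contain a word of $\Om_l$ of length $n$, with a defect somewhere on each side of it. Then
$$c(\om)\ge c_{il}+c_{lj}-C\theta^n\ge2\ga+d_{ij}-C\theta^n.$$
If $\Om$ is finite and $a<2\ga+d_{ij}$, then only finitely many connecting orbits from $i$ to $j$ have action at most $a$.
\end{lemma}

\begin{proof}
Keep $\om$ up to the end of the word and continue it to the right inside $\Om_l$. This gives an orbit $\om'$ from $i$ to $l$. Keep $\om$ from the beginning of the word and continue it to the left inside $\Om_l$. This gives an orbit $\om''$ from $l$ to $j$.

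From the beginning of the word on, the terms of $c(\om)$ and $c(\om'')$ agree, and those of $c(\om')$ vanish. At distance $m$ to the left of the word, the terms of $c(\om)$ and $c(\om')$ differ by at most $C\theta^{n+m}$, and the term of $c(\om'')$ is at most $C\theta^{n+m}$. This proves the first inequality. The second is the definition of $d_{ij}$.

An orbit of action at most $a$ has at most $a/\delta$ defects. If $\Om$ is finite and $a<2\ga+d_{ij}$, the inequality bounds the lengths of the runs between them. Finally, the two periodic tails are determined by one letter each.
\end{proof}

\subsection{Excursions}

Put $L=\lceil\be^2\rceil$. In each cylinder of length $L+1$ choose a point, taking it in $\Om$ when possible. Let $U_L$ be equal on that cylinder to the value of $U$ at the chosen point. Replacing $U$ by $U_L$ changes all pressures by at most $C\be\theta^L$, which is smaller than every exponential in $\be$. We write $P_L(\be,t)$ for the new pressure. It is the logarithm of the spectral radius of a weighted graph, whose vertices are the words of length $L$ and whose edges are the words of length $L+1$.

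Let $S_i$ be the set of words of $\Om_i$ of length $L$, and let $S=\bigcup_iS_i$. An \emph{excursion} $\zeta$ is a path from $S$ to $S$ with no intermediate vertex in $S$, other than a single edge without defect. Write $\ell(\zeta)$ for its number of edges and $q(\zeta)\ge1$ for its number of defects. Write $U_L(\zeta)$ and $t(\zeta)$ for the sums of $U_L$ and $\sum_it_i\one_{V_i}$ along it.

Continuing $\zeta$ at both ends inside the wells gives a connecting orbit $\om$, which we call an \emph{extension} of $\zeta$. We have
\begin{equation}\label{eq-trunc}
U_L(\zeta)\ge\delta q(\zeta),\qquad|U_L(\zeta)-c(\om)|\le Cq(\zeta)L\theta^L .
\end{equation}
Indeed, at most $qL$ edges contain a defect, and each gives an error at most $C\theta^L$. At all other positions $U_L$ vanishes, and the values of $U$ there add up to at most $Cq\theta^L$.

\begin{lemma}\label{lem-sum}
Fix $a>0$. Let $\mathcal F$ be a family of excursions starting from one word $w\in S$, each having an extension of action at least $a$. Then, uniformly in $w$ and $\mathcal F$,
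$$\sum_{\zeta\in\mathcal F}e^{-\be U_L(\zeta)-h\ell(\zeta)+\ell(\zeta)/L}=\tO(e^{-\be a}).$$
\end{lemma}

\begin{proof}
The $\ell(\zeta)$ letters that follow $w$ form $q(\zeta)$ runs. A run in a well has length at most $L$, and a well has at most $Ce^{hn}$ words of length $n$. The other components have entropy less than $h$. So, for large $\be$, the sum of $e^{-hn+n/L}$ over all possible runs, where $n$ is the length of the run, is at most $CL$. Consequently
$$\sum_{q(\zeta)=q}e^{-h\ell(\zeta)+\ell(\zeta)/L}\le(CL)^q.$$
Let $q_0=\lceil a/\delta\rceil$. By \eqref{eq-trunc}, the excursions with $q\le q_0$ contribute at most $C(CL)^{q_0}e^{-\be a}$. The others contribute at most $\sum_{q>q_0}(CLe^{-\be\delta})^q=\tO(e^{-\be a})$.
\end{proof}

Let $v$ be the right Perron vector of the transition matrix of each well, with $v\equiv1$ if $h=0$. For $w\in S$, let $v(w)$ be its value at the last letter of $w$. Put $\Pi(w,w')=e^{-h}v(w')/v(w)$ if $w\to w'$ is an edge without defect, and $\Pi(w,w')=0$ otherwise. The matrix $\Pi$ is stochastic. Its block $\Pi_i$ on $S_i$ has stationary vector $(\nu_i[w])_{w\in S_i}$.

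For $w\in S_i$, $w'\in S$ and $|z|+|t|\le1/(2L)$, put
\begin{align*}
E_{z,t}(w,w')&=\frac{v(w')}{v(w)}\sum_{\zeta:\,w\to w'}e^{-\be U_L(\zeta)-(h+z)\ell(\zeta)+t(\zeta)},\\
G_{z,t}(w,w')&=e^{t_i-z}\,\Pi(w,w')+E_{z,t}(w,w').
\end{align*}
We write $E_{z,t}(w,S_j)$ for the sum over $w'\in S_j$. We have $|t(\zeta)|\le|t|\ell(\zeta)$ and $\ell e^{\ell/(2L)}\le2Le^{\ell/L}$. So Lemma \ref{lem-sum} and the mean value theorem give, for $w\in S_i$,
\begin{equation}\label{eq-E}
\begin{gathered}
E_{z,t}(w,S_j)=\tO(e^{-\be c_{ij}}),\\
\sum_{w'\in S_j}|E_{z,t}-E_{z',t'}|(w,w')=(|z-z'|+|t-t'|)\,\tO(e^{-\be c_{ij}}).
\end{gathered}
\end{equation}

Up to conjugation by $v$, the matrix $G_{z,t}$ is the first return matrix to $S$ of our weighted graph, with all weights multiplied by $e^{-h-z}$. The graph is strongly connected and the sums over excursions converge, so the block outside $S$ has spectral radius less than $1$. The usual Schur complement identity then shows that
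\begin{equation}\label{eq-sign}
\rho(G_{z,t})-1\quad\text{and}\quad P_L(\be,t)-h-z\quad\text{have the same sign.}
\end{equation}
The same argument applies to any subgraph, connected or not, since its block outside $S$ is smaller.

\subsection{The reduced matrix}

We define a $k\times k$ matrix by
$$M_{ij}(\be)=\sum_{w\in S_i}\nu_i[w]\,E_{0,0}(w,S_j).$$

\begin{lemma}\label{lem-M}
We have $\frac1\be\log M_{ij}\to-c_{ij}$. If $\Om$ is finite and $a<2\ga+d_{ij}$, then
$$M_{ij}=\frac1{p_i}\sum_{\om:\,i\to j,\ c(\om)\le a}e^{-\be c(\om)}+\tO(e^{-\be a}).$$
\end{lemma}

\begin{proof}
The upper bound on $M_{ij}$ is in \eqref{eq-E}. For the lower bound, fix an orbit $\om$ from $i$ to $j$ and an integer $n$. Let the first and last defects of $\om$ begin at positions $0$ and $m$. Consider the excursions that agree with $\om$ on the positions $-n,\dots,m+n$ and have no other defect. They have $L+m$ edges. Their initial words have total mass $\nu_i[\om_{-n}\dots\om_0]>0$, and there are at least a constant times $e^{hL}$ final words. Their extensions have action at most $c(\om)+C\theta^n$. By \eqref{eq-trunc},
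$$\liminf\tfrac1\be\log M_{ij}\ge-c(\om)-C\theta^n,$$
and $n$ and $\om$ are arbitrary.

If $\Om$ is finite, then $\nu_i[w]=1/p_i$, each excursion has a unique extension, and distinct excursions have distinct extensions. The finitely many orbits of action at most $a$ are all extensions once $L$ is large. We apply \eqref{eq-trunc} to these, and Lemma \ref{lem-sum} to the rest.
\end{proof}

\begin{definition}
Let $\ga<b\le2\ga$. A positive matrix $M'(\be)$ is a \emph{model of order $b$} if, for all $i$ and $j$,
$$\tfrac1\be\log M'_{ij}\to-c_{ij}\qquad\text{and}\qquad M'_{ij}-M_{ij}=\tO(e^{-\be(b+d_{ij})}).$$
\end{definition}

The matrix $M$ itself is a model of order $2\ga$. If $\Om$ is finite and $\ga<b<2\ga$, then Lemmas \ref{lem-cut} and \ref{lem-M} show that the following finite sums of exponentials form a model of order $b$:
\begin{equation}\label{eq-model}
M^b_{ij}=\frac1{p_i}\sum_{\om:\,i\to j,\ c(\om)\le b+d_{ij}}e^{-\be c(\om)}+e^{-\be\max(c_{ij},\,b+d_{ij})}.
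\end{equation}

Every model satisfies $\rho(M')=e^{-\be\ga+o(\be)}$. The lower bound comes from a critical cycle. For the upper bound, put $u_i=d_{i1}$, so that $c_{ij}+u_j-u_i\ge\ga$, and conjugate by $\diag(e^{-\be u_i})$.

\begin{proposition}\label{prop-pressure}
Let $M'$ be a model of order $b$, and let $t=t(\be)\in[0,\infty)^k$ satisfy $|t|=\tO(e^{-\be\ga})$. Then
$$P(\be,t)=h+\rho(M'+\diag t)+\tO(e^{-\be b}).$$
\end{proposition}

\begin{proof}
Let $\Lambda=\tO(e^{-\be\ga})$ and $r>0$ be the Perron value and right Perron vector of $M'+\diag t$. From $M'_{ij}r_j\le\Lambda r_i$, applied once and then along a path realizing $d_{ij}$, we get
\begin{equation}\label{eq-r}
e^{-\be c_{ij}}r_j=\tO(e^{-\be\ga})\,r_i,\qquad r_j=\tO(e^{\be d_{ij}})\,r_i .
\end{equation}
The second estimate gives $(Mr)_i=(\Lambda-t_i)r_i+\tO(e^{-\be b})r_i$.

For $w\in S_i$ put $f(w)=\sum_jE_{0,0}(w,S_j)r_j-(Mr)_i$. This function has zero $\nu_i$-mean on $S_i$, and $f=\tO(e^{-\be\ga})r_i$ there. The function $\Pi^{L-1}f$ depends only on the last letter. The Markov chain of last letters is irreducible and independent of $\be$. So there is $\chi_0$ with $(I-\Pi)\chi_0=\Pi^{L-1}f$ and $|\chi_0|\le C\max_{S_i}|f|$ on $S_i$. Then $\chi=\chi_0+\sum_{n<L-1}\Pi^nf$ satisfies
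$$(I-\Pi)\chi=f,\qquad\chi=\tO(e^{-\be\ga})r_i\ \text{ on }S_i.$$

Define $g=r_i+\chi$ on $S_i$. It is positive for large $\be$. For $z=\tO(e^{-\be\ga})$ and $w\in S_i$, \eqref{eq-E} and \eqref{eq-r} give
\begin{align*}
e^{t_i-z}\,\Pi g(w)&=g(w)-f(w)+(t_i-z)r_i+\tO(e^{-2\be\ga})r_i,\\
E_{z,t}\,g(w)&=f(w)+(Mr)_i+\tO(e^{-2\be\ga})r_i .
\end{align*}
Adding these, we obtain $G_{z,t}\,g=g+(\Lambda-z)r_i+\tO(e^{-\be b})r_i$ on $S_i$. Take $z=\Lambda\pm e^{-\be(b-\eps)}$ with $0<\eps<b-\ga$. For large $\be$ we get $\rho(G_{z,t})<1$ with the plus sign and $\rho(G_{z,t})>1$ with the minus sign. We conclude by \eqref{eq-sign}.
\end{proof}

At $t=0$ this gives $P(\be)-h=e^{-\be\ga+o(\be)}$, which is the rate found in \cite{LM}. What we need below is the size of the error term.

\section{The weights of the wells}\label{sec-weights}

\subsection{A Markov chain on the wells}

Let $M'$ be a model, with Perron value $\lambda$ and right Perron vector $r$. The matrix
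$$Q_{ij}=\frac{M'_{ij}r_j}{\lambda r_i}$$
is stochastic. Let $\pi$ be its stationary probability vector and $(X_n)$ the associated chain. Put
$$T_i=\min\{n\ge0:X_n=i\},\qquad H=\min_i\max_j\mathbb E_jT_i .$$
For a cycle $\mathcal C$, let $Q(\mathcal C)$ be the product of the $Q_{ij}$ along it. The factors $r$ cancel in this product. Hence $Q(\mathcal C)\to0$ if $\mathcal C$ is not critical.

\begin{proposition}\label{prop-weights}
Let $M'$ be a model of order $b$. Suppose that $H=\tO(e^{\be\tau})$ along a sequence $\be\to+\infty$, where $0\le\tau<b-\ga$. Then $\mu_\be(V_i)-\pi_i\to0$ along this sequence, for every $i$.
\end{proposition}

\begin{proof}
Let $i_0$ realize the minimum defining $H$, and put
$$\psi(j)=\mathbb E_j\sum_{n<T_{i_0}}(\one_i(X_n)-\pi_i).$$
Then $|\psi|\le H$ and $(I-Q)\psi=\one_i-\pi_i$. The equation is clear away from $i_0$, and it holds at $i_0$ because both sides have zero $\pi$-mean.

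Take $x=e^{-\be\tau'}$ with $\tau<\tau'<b-\ga$, so that $xH\to0$. We have
$$(Q+x\diag\one_i)(1+x\psi)=(1+x\psi)+x\pi_i+x^2\one_i\psi .$$
Hence $\rho(Q+x\diag\one_i)\le1+x(\pi_i+o(1))$. The matrix $M'+\lambda x\diag\one_i$ is conjugate to $\lambda(Q+x\diag\one_i)$. So \eqref{eq-convex} and Proposition \ref{prop-pressure}, with $t=\lambda x\one_i$, give
$$\mu_\be(V_i)\le\pi_i+o(1)+\frac{\tO(e^{-\be b})}{\lambda x}=\pi_i+o(1).$$
This holds for every $i$. Since $\sum_i\mu_\be(V_i)\to1=\sum_i\pi_i$, the result follows.
\end{proof}

\begin{lemma}\label{lem-H}
For every model, $H=\tO(e^{\be D/2})$.
\end{lemma}

\begin{proof}
Start from any vertex and always follow a most likely transition. Each such transition has probability at least $1/k$. Within $k$ steps we close a cycle with $Q(\mathcal C)\ge k^{-k}$, and for large $\be$ this cycle is critical. So, from any vertex, the mean time to reach the set of critical vertices is bounded. By Kac's formula, some critical vertex $i$ has $\pi_i\ge1/C$.

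Let $j\ne i$ be critical. Let $\alpha$ be the probability, starting from $i$, of reaching $j$ before returning to $i$. Let $\alpha'$ be the same probability with $i$ and $j$ exchanged. Then $\pi_i\alpha=\pi_j\alpha'$, since both sides are the frequency of round trips between $i$ and $j$. Follow simple paths realizing $d_{ij}$ and $d_{ji}$. The factors $r$ cancel, and we get
$$\alpha\alpha'\ge e^{-\be(d_{ij}+d_{ji})+o(\be)}.$$
Therefore
$$\alpha'^2=\frac{\pi_i}{\pi_j}\,\alpha\alpha'\ge e^{-\be D+o(\be)}.$$
From any starting point, the mean number of visits to $j$ before $T_i$ is at most $1/\alpha'=\tO(e^{\be D/2})$. The mean time from one visit to the critical set to the next is bounded. Summing over the critical vertices $j\ne i$ proves the lemma.
\end{proof}

\begin{lemma}\label{lem-cycle}
Take $M'=M$, and let $\mathcal C_0$ be a cycle. Suppose that, along a sequence $\be\to+\infty$, we have $Q(\mathcal C)\to0$ for every cycle $\mathcal C\ne\mathcal C_0$. Then, along this sequence, $\mu_\be$ converges to the average of the $\nu_i$ over $\mathcal C_0$.
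\end{lemma}

\begin{proof}
For large $\be$, the most likely transitions lead from any vertex to $\mathcal C_0$ and then around it. So $H$ is bounded, and Proposition \ref{prop-weights} applies with $\tau=0$.

Let $Q^\infty$ be an accumulation point of $Q$. Inside a recurrent class of $Q^\infty$, every positive transition lies on a cycle of positive transitions, and this cycle must be $\mathcal C_0$. Hence the only stationary probability of $Q^\infty$ is the uniform one on $\mathcal C_0$. So $\pi$ converges to it.
\end{proof}

\subsection{End of the proof of Theorem \ref{thA}}

Item 1 follows at once from Lemma \ref{lem-cycle}.

For item 2, choose $b$ with $\ga+D/2<b<2\ga$ and use the model \eqref{eq-model}. By Lemma \ref{lem-H} and Proposition \ref{prop-weights}, $\mu_\be(V_i)-\pi_i(\be)\to0$. Now $\pi_i$ is a semialgebraic function of the entries of $M^b$, and these are finite sums of exponentials in $\be$. So $\be\mapsto\pi_i(\be)$ is definable in the real field with exponentiation. By Wilkie's theorem \cite{Wil} this structure is o-minimal, so every definable function of one variable is eventually monotone. Being bounded, $\pi_i(\be)$ converges.

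For item 3, choose $u$ with $c_{ij}+u_j-u_i\ge\ga$ for all $i,j$, and call an edge \emph{tight} if equality holds. On a tight edge $d_{ij}=c_{ij}-\ga$. The critical edges are the tight edges that lie on a cycle of tight edges. By Lemmas \ref{lem-cut} and \ref{lem-M},
$$e^{\be\ga}e^{-\be(u_j-u_i)}M_{ij}\longrightarrow\widehat N_{ij}=\begin{cases}n_{ij}(c_{ij})/p_i&\text{if $(i,j)$ is tight,}\\0&\text{otherwise.}\end{cases}$$
The matrices $\widehat N$ and $N$ have the same irreducible diagonal blocks. Let $F(t)$ be the largest real eigenvalue of $N+\diag t$. Proposition \ref{prop-pressure} gives
$$e^{\be\ga}P(\be,e^{-\be\ga}t)\to F(t)\qquad\text{for fixed }t\in[0,\infty)^k.$$
The case $t=0$ is the assertion about the pressure.

Let $\sum_iw_i\nu_i$ be an accumulation point of $\mu_\be$. By \eqref{eq-convex}, $w\cdot t\le F(t)-F(0)$ for $t\in[0,\infty)^k$. Adding the same constant to all the $t_i$ changes both sides by that constant, so the inequality holds on $\mathbb R^k$. Thus $w$ is a subgradient of $F$ at $0$. Near $0$, the function $F$ is the maximum of the Perron values of the leading blocks. These are smooth functions of $t$, with gradients $(l_ir_i)_i$ at $0$. Hence $w$ is a convex combination of these gradients. \qed

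\section{Two periodic orbits}\label{sec-two}

We prove Theorem \ref{thC}. Here $h=0$, and $\Pi_i$ is a cyclic permutation matrix of fixed size $p_i$. Also $d_{12}=c_{12}-\ga$ and $d_{21}=c_{21}-\ga$. So Lemmas \ref{lem-cut} and \ref{lem-M} give $0<\kappa<\infty$ and $M_{12}M_{21}\sim\kappa e^{-2\be s}$. Put
$$R=\sqrt{\Delta^2+4\kappa e^{-2\be s}}.$$
Since $0\le P_i\le P$ and $s\ge\ga$, we have $2\sqrt\kappa\,e^{-\be s}\le R=\tO(e^{-\be\ga})$.

\subsection{The restricted pressures}

Let $G^i_{z,t}$ be the $S_i\times S_i$ block of $G_{z,t}$, computed only from the excursions allowed in $\Sigma_i$. By Lemma \ref{lem-cut}, an omitted excursion has action at least $2s-C\theta^{n_0}$. We fix $n_0$ so that this exceeds $s$. By Lemma \ref{lem-sum}, $G^i_{z,t}$ then differs from the full block by $o(e^{-\be s})$.

Let $z_i$ be the pressure of $-\be U_L$ on $\Sigma_i$. It differs from $P_i$ by $O(\be\theta^L)$. By \eqref{eq-sign} for this subgraph, $\rho(G^i_{z_i,0})=1$.

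The matrix $G^i_{z_i,0}$ is a perturbation of $\Pi_i$ of size $\tO(e^{-\be\ga})$. The eigenvalue $1$ of $\Pi_i$ is simple, with constant left and right eigenvectors. So its first-order variation is the mean row sum of the perturbation. With \eqref{eq-E}, this gives
$$P_i=M_{ii}+\tO(e^{-2\be\ga})+o(e^{-\be s}).$$
Fix $b<2\ga$, and apply Lemma \ref{lem-M} with $a$ slightly larger than $b$. We obtain
\begin{equation}\label{eq-Delta}
\Delta=\sum_{a\le b}n(a)e^{-\be a}+o(e^{-\be b})+o(e^{-\be s}).
\end{equation}

\subsection{End of the proof of Theorem \ref{thC}}

Fix $x\in[0,1]$. Take $t=(xR,0)$ and $z=P_1+O(R)$. Let $\Gamma$ be the block diagonal matrix with blocks $G^1_{z_1,0}$ and $G^2_{z_2,0}$. It tends to $\Pi$ and has $1$ as a semisimple eigenvalue of multiplicity two. The corresponding spectral projection tends to the operator of averaging over each $S_i$.

Conjugate $G_{z,t}$ by a diagonal matrix, constant on each $S_i$, so that its upper right block is multiplied by $\sqrt{M_{21}/M_{12}}$. By \eqref{eq-E}, the result is $\Gamma+K$, where:
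\begin{itemize}
\item the diagonal blocks of $K$ are $(P_i+t_i-z)\Pi_i+o(R)$;
\item the off-diagonal blocks are non-negative, with mean row sums $(1+o(1))\sqrt\kappa\,e^{-\be s}$.
\end{itemize}
In particular $K=O(R)$. We apply first-order perturbation theory for a semisimple eigenvalue \cite[Ch.~II, \S2.3]{Kato}. It is uniform in $\be$ because $\Gamma\to\Pi$. The two eigenvalues of $\Gamma+K$ near $1$ are therefore, up to $o(R)$, equal to $1-z$ plus the eigenvalues of
$$\begin{pmatrix}P_1+xR&\sqrt\kappa\,e^{-\be s}\\ \sqrt\kappa\,e^{-\be s}&P_2\end{pmatrix}.$$
The larger eigenvalue of this last matrix is
$$\Lambda(x)=\tfrac12\Big(P_1+P_2+xR+\sqrt{R^2+2xR\Delta+x^2R^2}\Big).$$
Since $\rho(G_{z,t})$ is an eigenvalue close to $1$, we get $\rho(G_{z,t})=1-z+\Lambda(x)+o(R)$. Taking $z=\Lambda(x)\pm\eps R$ in \eqref{eq-sign} gives
$$P(\be,t)=\Lambda(x)+o(R).$$

By concavity of the square root, $\Lambda(x)-\Lambda(0)\le xR\,(w_\be+x/4)$. So \eqref{eq-convex} yields
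$$\limsup\big(\mu_\be(V_1)-w_\be\big)\le x/4$$
for every $x\in(0,1]$. Exchanging the two orbits gives the same bound for $\mu_\be(V_2)-(1-w_\be)$. Since $\mu_\be(V_1)+\mu_\be(V_2)\to1$, we conclude that $\mu_\be(V_1)-w_\be\to0$.

The number $w_\be$ is the image of $e^{\be s}\Delta$ under a fixed homeomorphism from $[-\infty,+\infty]$ to $[0,1]$. This gives the criterion for convergence. If $b=\min(a_*,s)<2\ga$, then \eqref{eq-Delta} shows that $e^{\be s}\Delta$ tends to $0$, to $n(s)$, or to infinity with the sign of $n(a_*)$, in the three respective cases. Substituting in $w_\be$ gives the stated limits. \qed

\section{Potentials without selection}\label{sec-ex}

Both examples start from a directed multigraph on $\{1,\dots,k\}$. Its edges $e$ have costs $c(e)$, and the least cost of an edge from $i$ to $j$ is $c_{ij}$. We add at each vertex $i$ a special loop $o_i$ of cost $0$. The word \emph{edge} will not include these loops.

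Let $\mathcal A$ be the set of all edges and special loops. A pair of letters is \emph{broken} if the second does not start where the first ends. Put $T=\ga+\max c_{ij}\ge2\ga$. On the full shift $\mathcal A^{\mathbb N}$ define
$$U_0(x)=\tfrac12\big(c(x_0)+c(x_1)\big)+T\,\one\{x_0x_1\text{ is broken}\}.$$
This function satisfies \eqref{eq-N} with $\Om=\{o_1^\infty,\dots,o_k^\infty\}$. The action of a connecting orbit is the sum of the costs of its letters, plus $T$ for each broken pair. By the triangle inequality, the barrier matrix is $c$.

\subsection{Fixed points: proof of Theorem \ref{thB}(1)}

\paragraph{The graph.}
Number the vertices so that $1$ and $2$ are critical and $d_{12}+d_{21}=D\ge2\ga$. Choose $x_1,x_2$ with $d_{12}+x_2-x_1=D/2$, and put
$$u_i=\min(d_{i1}+x_1,\ d_{i2}+x_2).$$
Then $u_1=x_1$ and $u_2=x_2$. Replace $c_{ij}$ by $c_{ij}+u_j-u_i$. We now have
$$c_{ij}\ge\ga,\qquad d_{12}=d_{21}=D/2\ge\ga .$$
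Call a pair $(i,j)$ tight if $c_{ij}=\ga$. Every vertex is joined to $1$ or to $2$ by a tight path, namely a path realizing the minimum in $u_i$. The vertices $1$ and $2$ lie on tight cycles. So for each $l$ we can choose $l^+$ such that $(l,l^+)$ is tight.

For each triple $(i,j,l)$, draw an edge of cost $c_{ij}$ starting at $l$. It ends at $j$ if $l=i$, and at $l^+$ otherwise. The least cost from $i$ to $j$ is then $c_{ij}$. Moreover, all vertices have the same list of outgoing costs. Hence
$$f=\sum_{e\text{ starting at }l}e^{-\be c(e)}$$
does not depend on $l$, and $f$ is comparable to $e^{-\be\ga}$.

\paragraph{The potential.}
Let $I_1$ be the union of the integer intervals $((m-1)!,\,m!]$ over odd $m\ge3$, and let $I_2$ be their union over even $m\ge2$. Put $I_i=\emptyset$ for $i>2$. Define $U_1(x)=2^{-n}$ if $x$ begins with a word $y\,o_i^n\,y'$, where $y,y'\ne o_i$ and $n\in I_i$. Define $U_1(x)=0$ otherwise. We take
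$$A=-U_0-U_1 .$$
The function $U_1$ is Lipschitz and non-negative. It vanishes along the orbits $o_i^\infty e\,o_j^\infty$. So the Aubry set and the barrier matrix are those of $U_0$.

The connecting orbits of action $\ga$ correspond exactly to the edges of cost $\ga$. The matrix that counts these edges has constant row sums, and $N$ consists of its irreducible diagonal blocks. The strongly connected tight classes of $1$ and $2$ are distinct. No tight pair leaves either of them, since $d_{12},d_{21}>0$, whereas every other class is left by a tight pair. So the leading blocks are exactly the blocks $B_1$ and $B_2$ containing $1$ and $2$. By Theorem \ref{thA}(3), every accumulation point of $\mu_\be$ is a convex combination of $\nu_{B_1}$ and $\nu_{B_2}$.

Put
$$\eta_i(\be)=\sum_{n\in I_i}\big(1-e^{-\be2^{-n}}\big)=O(\log\be).$$

\begin{lemma}\label{lem-ex}
If $\be$ is large and $\eta_1\ge1$, then $\mu_\be[o_1]\le C(1+\eta_2)/\eta_1$. The same holds with $1$ and $2$ exchanged.
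\end{lemma}

\begin{proof}
Cut each word into single edges and maximal strings $o_i^n$. For $z>|t|$, give these pieces the total weights
$$F(e)=e^{-z-\be c(e)},\qquad F(o_i)=\sum_{n\ge1}\exp\big(-n(z-t_i)-\be2^{-n}\one_{I_i}(n)\big).$$
Define a matrix $K$ on $\mathcal A$ by $K(o_i,o_i)=0$ and, for all other pairs,
$$K(y,y')=F(y)\,e^{-\be T\,\one\{yy'\text{ is broken}\}}.$$
Let $Z_n$ be the partition function over words of length $n$ that defines $P(\be,t)$. For fixed $\be$, the series $\sum_ne^{-nz}Z_n$ is comparable to the sum of all entries of the vectors $K^mF$, $m\ge0$, because only boundary terms differ. So $\rho(K)\ge1$ implies $P(\be,t)\ge z$. Also $\rho(K)\le1$ implies $P(\be,t)\le z$, as we see by increasing $z$ slightly.

\smallskip
\emph{Upper bound.} Put $f_+=f+|\mathcal A|e^{-\be T}=f+O(f^2)$. Take $e^z=1+f_+$ and $t=\frac12\eta_1f^2\,\one_1$. For $i\ne1$ we have $F(o_i)\le1/f_+$. For $i=1$, since $\sum_n nz\be2^{-n}=O(\be f)$,
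$$F(o_1)=\frac1{e^{z-t_1}-1}-\eta_1+O(\be f)=\frac1{f_+}+(1+o(1))\frac{\eta_1}2-\eta_1+o(1)\le\frac1{f_+}.$$
Let $\psi(e)=e^{-\be c(e)}$ and $\psi(o_i)=1$. Then
$$K\psi(e)\le F(e)(1+f_+)=\psi(e),\qquad K\psi(o_i)\le F(o_i)f_+\le\psi(o_i).$$
Hence
\begin{equation}\label{eq-up}
P(\be,t)\le\log(1+f)+Cf^2 .
\end{equation}

\smallskip
\emph{Lower bound.} Consider the stochastic matrix $J_{ij}=f^{-1}\sum_{e:\,i\to j}e^{-\be c(e)}$. Its entries are comparable to $e^{-\be(c_{ij}-\ga)}$. Let $g(i)$ be the probability that this chain, started at $i$, reaches $2$ before $1$. Thus $g(1)=0$, $g(2)=1$, and $Jg=g$ outside $\{1,2\}$.

The number $1-Jg(2)$ is the probability of going from $2$ to $1$ without returning to $2$. Every vertex has a tight path to $\{1,2\}$, so the mean number of visits to any vertex before reaching $\{1,2\}$ is bounded. Decompose a trajectory according to its last visits to successive vertices, that is, erase its loops. This bounds the probability by a constant times the sum, over simple paths from $2$ to $1$, of the products of the $J_{ij}$. That sum is $O(e^{-\be d_{21}})=O(f)$. Hence there is $C_0$ such that
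$$Jg\ge(1-C_0f)\,g\qquad\text{at every vertex.}$$

Put $C_1=2C_0+1$ and $f_-=f-C_1(1+\eta_2)f^2$. Take $e^z=1+f_-$ and $t=0$. Let $\psi(o_i)=g(i)$, and let $\psi(e)=e^{-\be c(e)}g(j)$ if $e$ ends at $j$. Discarding the broken pairs, we get
\begin{align*}
K\psi(e)&\ge F(e)\big(g(j)+f\,Jg(j)\big)\ge\psi(e),\\
K\psi(o_i)&\ge F(o_i)\,f\,(1-C_0f)\,g(i).
\end{align*}
For $i\ne1$ we have $F(o_i)\ge1/f_--\eta_2\ge1/f+C_1$. Also $(1+C_1f)(1-C_0f)\ge1$ for large $\be$. For $i=1$ we have $g(1)=0$. Thus $K\psi\ge\psi$, and
\begin{equation}\label{eq-low}
P(\be,0)\ge\log(1+f)-C(1+\eta_2)f^2 .
\end{equation}
Inserting \eqref{eq-up} and \eqref{eq-low} into \eqref{eq-convex} proves the lemma.
\end{proof}

Take $\be_m=2^{m!}$. For odd $m$,
$$\eta_1(\be_m)\ge\tfrac12\big(m!-(m-1)!\big),\qquad\eta_2(\be_m)\le(m-1)!+1 .$$
By Lemma \ref{lem-ex}, $\mu_{\be_m}[o_1]\to0$ along odd $m$. Since $\nu_{B_1}[o_1]>0$, this forces $\mu_{\be_m}\to\nu_{B_2}$. In the same way, $\mu_{\be_m}\to\nu_{B_1}$ along even $m$. These two measures have disjoint supports. \qed

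\subsection{Positive entropy: proof of Theorem \ref{thB}(2)}

There are two critical cycles $\mathcal C_0$ and $\mathcal C_1$ with different vertex sets. Indeed, if two distinct critical cycles have the same vertices, then some edge of the second is a chord of the first. This chord closes a shorter cycle made of critical edges, which is again critical.

Take the graph with exactly one edge $e_{ij}$, of cost $c_{ij}$, for each pair $(i,j)$. For $q\in\{0,1\}$ define $\psi_q$ on $\{0,1\}^{\mathbb N}$ as follows. Put $\psi_q(0^\infty)=0$. On $[0^n1]$ put $\psi_q=2^{-m!}$, where $m$ is the least positive integer with $m\equiv q\pmod 2$ and $m!\ge n$. Since $0\le\psi_q\le2^{-n}$ on $[0^n1]$, this function is Lipschitz.

Let $\psi_{e}$ be the sum of the $\psi_q$ over those $q$ for which the edge $e$ does not belong to $\mathcal C_q$, and let $\psi_{o_i}=0$. On the full shift over $\mathcal A\times\{0,1\}$ put
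$$A(x,y)=-U_0(x)-\psi_{x_0}(y).$$
Then \eqref{eq-N} holds with the wells $\Om_i=\{o_i^\infty\}\times\{0,1\}^{\mathbb N}$. The barrier matrix is $c$, as we see by taking $y=0^\infty$.

Let $(i,j)$ be a critical edge, so that $d_{ij}=c_{ij}-\ga$. Write $dy$ for the $(\frac12,\frac12)$ Bernoulli measure. By \eqref{eq-trunc}, the excursions whose first coordinate is $o_i^Le_{ij}o_j^L$ contribute $e^{-\be c_{ij}}\int e^{-\be\psi_{e_{ij}}}dy$ to $M_{ij}$, up to an error smaller than every exponential. Any other excursion from $i$ to $j$ contains a broken pair or at least two edges. Its extensions therefore have action at least $\min(T,\,2\ga+d_{ij})\ge c_{ij}+\ga$. By Lemma \ref{lem-sum},
\begin{equation}\label{eq-Mpos}
e^{\be c_{ij}}M_{ij}=\int e^{-\be\psi_{e_{ij}}}\,dy+\tO(e^{-\be\ga}).
\end{equation}

Put $\varphi_q=\int e^{-\be\psi_q}dy$. Fix $q$, and take $\be=2^{(m+1)!}$ with $m\equiv q\pmod2$ and $m\to\infty$. On $[0^n1]$ we have $\psi_q\ge2^{-m!}$ if $n\le m!$, and $\psi_{1-q}\le1/\be$ if $n>(m-1)!$. So, for large $m$,
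$$\varphi_q\le2^{-m!},\qquad\varphi_{1-q}\ge e^{-1}\,2^{-(m-1)!-1}.$$

On the edges of $\mathcal C_q$, the integral in \eqref{eq-Mpos} is at least $\varphi_{1-q}$. Hence $\rho(M)\ge\frac12\varphi_{1-q}\,e^{-\be\ga}$. Any other critical cycle $\mathcal C$ has an edge outside $\mathcal C_q$, and on that edge the integral is at most $\varphi_q$. Therefore
$$Q(\mathcal C)\le C\,\frac{\varphi_q+\tO(e^{-\be\ga})}{\varphi_{1-q}^{\,k}}\longrightarrow0 .$$
Non-critical cycles also satisfy $Q(\mathcal C)\to0$. By Lemma \ref{lem-cycle}, along this sequence $\mu_\be$ converges to the average of the $\nu_i$ over $\mathcal C_q$. The limits for $q=0$ and $q=1$ are different. \qed

\end{document}
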